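\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Bg}{\boldsymbol{g}}
\newcommand{\Bom}{\boldsymbol{\omega}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal exponent for rigidity of steady solutions]{The Optimal Integrability Exponent for Rigidity of Steady Navier-Stokes Flows in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
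We prove that a smooth steady solution of the Navier-Stokes equations in $\R^n\setminus\{0\}$, $n\ge4$, vanishes if its scaling-invariant $L^q$ norms on annuli are bounded for some $q>\frac{n-1}{2}$. When $q>2$, these norms may even grow like $o((\log R)^{3/2})$ at infinity. For $n\ge9$, a smooth entire solution shows that the range of $q$ is optimal. The proof rests on a quantitative estimate for solutions with non-positive total head pressure. As applications, we remove isolated singularities of size $o(|x|^{-(n-1)/3})$, and we show that for $n\geq 9$ all very weak solutions in $L^q_{\loc}$ are smooth if and only if $q\ge\frac{n-1}{2}$. We also give an explicit singular suitable weak solution in every dimension $n\ge8$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the steady Navier-Stokes system
\begin{equation}\label{NS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla p=0,\qquad \dv\Bu=0
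\end{equation}
for a velocity field $\Bu$ and a pressure $p$ in dimension $n\ge4$. The system is preserved by the scaling $\Bu_R(x)=R\Bu(Rx)$, $p_R(x)=R^2p(Rx)$, and so is the bound
\begin{equation}\label{pointwise}
|\Bu(x)|\le \frac{C}{|x|}.
\end{equation}
In $\R^3\setminus\{0\}$ the Landau solutions satisfy \eqref{pointwise}. For $n\ge4$, in contrast, there is no nonzero smooth self-similar solution in $\R^n\setminus\{0\}$ (see \cite{Sverak}). Bang, Gui, Liu, Wang and Xie \cite{BGLWX} proved that \eqref{pointwise} alone forces $\Bu\equiv0$ in these dimensions.

Their theorem has recently been extended in two directions. Chen, Wang, Wang, Yang and Yu \cite{CWWYY} replaced \eqref{pointwise}, for $n=4,5$, by the Morrey condition
\begin{equation}\label{cubic}
\sup_{R>0}R^{3-n}\int_{B_R}|\Bu|^3\,dx<\infty,
\end{equation}
and left the case $n\ge6$ open. Gui, Liu, Wang and Xie \cite{GLWX} treated, for $n\ge5$, the transverse bound $|\Bu(x)|\le C/|x'|$, where $x=(x',x_n)$. These results raise the question of how much integrability is needed for rigidity. To formulate it, put
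\[
A_R=B_{2R}\setminus\overline{B_R},\qquad
N_q(R)=\|\Bu_R\|_{L^q(A_1)}=\Big(R^{q-n}\int_{A_R}|\Bu|^q\,dx\Big)^{1/q}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge4$ and $\frac{n-1}{2}<q<\infty$. Let $\Bu$ be a smooth solution of \eqref{NS} in $\R^n\setminus\{0\}$ with
\begin{equation}\label{origin}
\liminf_{R\to0}N_q(R)<\infty .
\end{equation}
Then $\Bu\equiv0$ in each of the following two cases.
\begin{enumerate}
\item[(i)] $\liminf_{R\to\infty}N_q(R)<\infty$.
\item[(ii)] $q>2$ (which is automatic for $n\ge5$) and $N_q(R)=o\big((\log R)^{3/2}\big)$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (i) contains the whole-space theorem of \cite{BGLWX}, and it gives rigidity under \eqref{cubic} for $n=4,5,6$. Case (ii) goes beyond scaling-invariant assumptions. For example, an entire solution with $|\Bu(x)|=o(|x|^{-1}(\log|x|)^{3/2})$ is zero. By the reflection used in \cite{BGLWX}, the theorem also holds in the half-space with the Navier slip condition.
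\end{remark}

The remaining statements involve two classes of generalized solutions.

\begin{definition}
A divergence-free field $\Bu\in L^2_{\loc}(\Omega)$ is a \emph{very weak solution} of \eqref{NS} if $\int \Bu\cdot(\Delta\boldsymbol\varphi+(\Bu\cdot\nabla)\boldsymbol\varphi)\,dx=0$ for all divergence-free $\boldsymbol\varphi\in C_c^\infty(\Omega)$. A distributional solution with $\Bu\in W^{1,2}_{\loc}\cap L^3_{\loc}$ and $p\in L^{3/2}_{\loc}$ is a \emph{suitable weak solution} if
\begin{equation}\label{LEI}
\int|\nabla\Bu|^2\varphi\,dx\le\int\Big(\frac{|\Bu|^2}{2}\Delta\varphi+H\,\Bu\cdot\nabla\varphi\Big)dx
\quad\text{for all }0\le\varphi\in C_c^\infty(\Omega),
\end{equation}
where $H=\frac{|\Bu|^2}{2}+p$ is the total head pressure.
\end{definition}

The next theorem shows that $\frac{n-1}{2}$ is the true threshold.

\begin{theorem}\label{examples}
\begin{enumerate}
\item[(i)] For $n\ge9$ there is a nonzero solution $\Bu\in C^\infty(\R^n)$ of \eqref{NS} with $|\Bu(x)|\le C|x|/(1+|x'|^2)$. It satisfies
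\[
\sup_{R>0}N_q(R)<\infty\quad\text{for }1\le q<\tfrac{n-1}{2},\qquad
N_{\frac{n-1}{2}}(R)\le C\big(\log(2+R)\big)^{\frac{2}{n-1}}.
\]
Hence, for $n\ge9$, Theorem \ref{main} is false for every $1\le q\le\frac{n-1}{2}$.
\item[(ii)] For $n\ge6$ the self-similar field
\begin{equation}\label{singular}
\Bu(x)=\frac{2(n-5)}{n-1}\,\frac{\big(x',\,-(n-3)x_n\big)}{|x'|^2}
\end{equation}
is a very weak solution in $\R^n$, and it lies in $L^q_{\loc}$ for all $q<\frac{n-1}{2}$. For $n\ge8$ it is a suitable weak solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus \eqref{cubic} does not imply rigidity of smooth solutions when $n\ge9$. Moreover, it was asked in \cite{BGLWX} whether a weak solution with $\nabla\Bu\in L^2_{\loc}(\R^n)$, $n\geq5$, can be singular, and \eqref{singular} shows that it can when $n\ge8$. Rough steady solutions that are merely in $L^2$ were constructed earlier by Luo \cite{Luo}.
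\end{remark}

Our estimates have two applications to regularity. The first concerns isolated singularities. These are known to be removable if $|\Bu|=o(|x|^{-1})$ \cite{KK}, if $|\Bu|=O(|x|^{-1})$ \cite{BGLWX}, and, for suitable weak solutions in dimension five, under the local form of \eqref{cubic} \cite{CWWYY}.

\begin{theorem}\label{removable}
Let $n\ge4$ and let $\Bu$ be a smooth solution of \eqref{NS} in $B_1\setminus\{0\}$. Suppose that \eqref{origin} holds for some $q>\frac{n-1}{2}$, or that
\begin{equation}\label{origin2}
\liminf_{R\to0}\frac1R\int_{A_R}|\Bu|^3\,dx=0.
\end{equation}
Then $\Bu$ extends to a smooth solution in $B_1$.
\end{theorem}

\begin{remark}
Condition \eqref{origin2} holds if $|\Bu(x)|=o(|x|^{-(n-1)/3})$, a supercritical rate when $n\ge5$. It can replace \eqref{origin} in Theorem \ref{main}.
\end{remark}

The second application is an interior regularity criterion which includes the endpoint.

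\begin{theorem}\label{regularity}
Let $\Omega\subset\R^n$ be open, $n\ge4$, and let $q=\max\{4,\frac{n-1}{2}\}$. Every very weak solution $\Bu\in L^q_{\loc}(\Omega)$ of \eqref{NS} is smooth.
\end{theorem}

\begin{remark}
By \eqref{singular}, this exponent is optimal for all $n\ge9$. Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR98} proved regularity of weak solutions in $L^q$, $q\ge4$, when $q>n/2$ for the Dirichlet problem and $q>n/4$ for the periodic problem. For a linear equation with divergence-free drift, local boundedness holds if the drift is in $L^q$ with $q>\frac{n-1}{2}$ \cite{AD}, but can fail at $q=\frac{n-1}{2}$ \cite{FK}. The endpoint therefore depends on the nonlinear structure of \eqref{NS}.
\end{remark}

\begin{remark}
We do not know whether the range of $q$ in Theorem \ref{main} is optimal for $4\le n\le8$, whether case (i) by itself holds at $q=\frac{n-1}{2}$, or whether the rate in case (ii) is optimal. The no-slip problem in $\R^n_+$, $n\geq 5$, is not treated here.
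\end{remark}

The use of $H$ together with a weighted identity for the pressure goes back to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94,FR96} and Struwe \cite{Struwe}; see also \cite{LY,WY}. When $H\le0$, the identity is a monotonicity formula, and the proofs in \cite{BGLWX,CWWYY} rely on the triviality of solutions for which the monotone quantity is constant. Our main step makes this quantitative. The equation for $\sqrt{-H}$ bounds the vorticity in $L^{4/3}$ by the very terms that appear in the derivative of the monotone quantity. This leads to
\[
\|\Bu\|_{L^\infty(B_{1/2})}\le C\exp\big(C\|p\|_{L^1(B_1)}^{1/3}\big)\qquad\text{if }H\le0\text{ in }B_1,
\]
which accounts for the logarithm in Theorem \ref{main}. The exponent $\frac{n-1}{2}$ enters when $H$ is bounded from above. For that step we use the Sobolev inequality on well-chosen spheres, an idea from \cite{FR96,BS,AD}.

Section \ref{sec:pre} collects the basic identities and inequalities, and Section \ref{sec:local} derives the local estimates. Theorems \ref{main} and \ref{removable} are proved in Section \ref{sec:rigid}, Theorem \ref{examples} in Section \ref{sec:ex}, and Theorem \ref{regularity} in Section \ref{sec:reg}. Appendix \ref{app} contains a lemma on ordinary differential equations.

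\section{Preliminaries}\label{sec:pre}

We write $\omega_{ij}=\partial_iu_j-\partial_ju_i$ and $|\Bom|^2=\sum_{i<j}\omega_{ij}^2$, and we sum over repeated indices. In an integral over a ball or a sphere, $u^r$ is the radial component of $\Bu$ with respect to its center. The Hardy--Littlewood maximal operator is denoted by $\mcM$. Constants $C,c$ and exponents $N$ may change from line to line. Smooth solutions satisfy
\begin{equation}\label{Heq}
\partial_jH=\partial_i\omega_{ij}-u_i\omega_{ij},\qquad -\Delta H+\Bu\cdot\nabla H=-|\Bom|^2.
\end{equation}

We use the following consequences of the interior theory of the Stokes system (see \cite[Chapter IV]{Galdi} and \cite{ST}). If $\Bu\in L^q(\Omega)$, $2<q<\infty$, is a very weak solution and $\Omega'\Subset\Omega$ is a ball or an annulus, then there is an associated pressure, and
\begin{equation}\label{stokes}
\|\nabla\Bu\|_{L^{q/2}(\Omega')}+\Big\|p-\fint_{\Omega'}p\Big\|_{L^{q/2}(\Omega')}\le C\big(\|\Bu\|_{L^q(\Omega)}+\|\Bu\|_{L^q(\Omega)}^2\big).
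\end{equation}
Bounded very weak solutions are smooth, and all derivatives of $\Bu$ and $p$ of positive order have interior bounds in terms of $\sup|\Bu|$. Finally, a very weak solution $\Bu\in L^2(B_r)$ differs from the Stokes potential of $-\dv(\Bu\otimes\Bu\,1_{B_r})$ by a solution of the homogeneous Stokes system. Hence, with $C=C(n,r)$,
\begin{equation}\label{potential}
|\Bu(x)|\le C\int_{B_r}\frac{|\Bu(y)|^2}{|x-y|^{n-1}}\,dy+C\big(1+\|\Bu\|_{L^2(B_r)}^2\big)\quad\text{a.e. in }B_{r/2}.
\end{equation}

We also use the \emph{iteration lemma} \cite[Chapter V]{Giaquinta}: if $f\ge0$ is bounded and $f(r)\le\frac12f(R)+A(R-r)^{-N}$ for $r_1\le r<R\le r_2$, then $f(r_1)\le C(N)A(r_2-r_1)^{-N}$.

\begin{lemma}\label{lem:renorm}
Let $\Bu\in L^4_{\loc}(\Omega)$ be a very weak solution. If $T\in C^2(\R)$ is convex with bounded derivative and $0\le\varphi\in C_c^\infty(\Omega)$, then
\begin{equation}\label{renorm}
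\int\big(T''(H)|\nabla H|^2+T'(H)|\Bom|^2\big)\varphi\le\int T(H)(\Delta\varphi+\Bu\cdot\nabla\varphi).
\end{equation}
This has the following consequences.
\begin{enumerate}
\item[(a)] If $H\le0$ in $B_4\Subset\Omega$, $0<\theta<1$ and $\delta>0$, then
\begin{equation}\label{concave}
\int_{B_3}(\delta+|H|)^{\theta-1}|\Bom|^2\le C(n,\theta)\int_{B_4}(\delta+|H|)^\theta(1+|u^r|).
\end{equation}
\item[(b)] If $k\ge\frac32$, $t\ge0$ and $(1+|\Bu|)H_+^k\in L^1_{\loc}$, then $w=(H-t)_+^{k/2}\in W^{1,2}_{\loc}$. If also $r<R\le2$, $B_R\Subset\Omega$ and $G\subset(r,R)$ has positive measure, then
\begin{equation}\label{cacc}
\|w\|_{W^{1,2}(B_r)}^2\le \frac{C(n)}{|G|^{2}}\int_{\{|x|\in G\}}(1+|\Bu|)w^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{stokes}, $\nabla\Bu,p\in L^2_{\loc}$. Thus $\Bu\cdot\nabla\Bu\in L^{4/3}_{\loc}$, and the Stokes estimates give $\nabla^2\Bu,\nabla p,\nabla H\in L^{4/3}_{\loc}$. This justifies the product rules leading to $\Delta H=\Bu\cdot\nabla H+|\Bom|^2$, and the right-hand side is in $L^1_{\loc}$. The mollifications $H_\eps$ satisfy
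\[
\int\big(T''(H_\eps)|\nabla H_\eps|^2+T'(H_\eps)\Delta H_\eps\big)\varphi=\int T(H_\eps)\Delta\varphi .
\]
Let $\eps\to0$, using Fatou's lemma in the first term. Since $T'(H)\Bu\cdot\nabla H=\dv(T(H)\Bu)$, we obtain \eqref{renorm}.

For (a), take $T(s)=-(\delta-s)^\theta$ on $s\le0$, and let $\varphi$ be a radial cut-off function.

For (b), take functions $T$ vanishing on $(-\infty,t]$ whose second derivatives are compactly supported and increase to $k(k-1)(s-t)^{k-2}$ on $(t,\infty)$. In the limit, $w\in W^{1,2}_{\loc}$ and
\[
\frac{4(k-1)}{k}\int|\nabla w|^2\varphi\le\int\big(w^2\Bu-2w\nabla w\big)\cdot\nabla\varphi .
\]
By approximation we may take $\varphi=\eta^2$, where $\eta(x)=|G\cap(|x|,\infty)|/|G|$. Since $4(k-1)/k\ge4/3$, Young's inequality bounds $\int|\nabla(\eta w)|^2$ by the right-hand side of \eqref{cacc}. The Poincar\'e inequality for $\eta w$ finishes the proof.
\end{proof}

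The next lemma is the weighted pressure identity of \cite{FR94,Struwe}, in the form used in \cite{BGLWX}. Define the scaling-invariant quantity
\[
m(x,r)=r^2\fint_{B_r(x)}\Big(\frac{n-2}{2n}|\Bu|^2-H\Big)=-\frac{r^2}{n}\fint_{B_r(x)}\big(np+|\Bu|^2\big).
\]

\begin{lemma}\label{lem:mono}
Let $(\Bu,p)\in L^2_{\loc}\times L^1_{\loc}$ solve \eqref{NS} in distributions in $B_R(x)\setminus\{x\}$, and put $F(r)=-\fint_{\partial B_r(x)}(p+|u^r|^2)$. Then, in distributions on $(0,R)$,
\begin{equation}\label{mono}
(r^nF)'=-r^{n-1}\fint_{\partial B_r(x)}\big(np+|\Bu|^2\big),\qquad
(r^2F)'=r\fint_{\partial B_r(x)}\big((n-2)|u^r|^2-2H\big).
\end{equation}
If the hypotheses hold in all of $B_R(x)$, then $r^2F(r)=m(x,r)$ for a.e. $r$.
\end{lemma}

\begin{proof}
Let $x=0$ and test \eqref{NS} with $\zeta(|y|)y$, where $\zeta\in C_c^\infty(0,R)$. The viscous term vanishes, because $\Delta u_j=\partial_i\omega_{ij}$ and the test field has a symmetric gradient. Therefore
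\[
\int\Big(\zeta(|y|)\big(np+|\Bu|^2\big)+|y|\zeta'(|y|)\big(p+|u^r|^2\big)\Big)dy=0 .
\]
This is the first identity. The second follows from $(r^2F)'=r^{2-n}(r^nF)'-(n-2)rF$. In the full ball we may take $\zeta$ constant near $0$, which gives $r^2F=m$.
\end{proof}

In particular, if $H\le0$, then $|p|=|H|+\frac12|\Bu|^2$, the function $m(x,\cdot)$ is non-decreasing, and
\begin{equation}\label{mp}
\frac{n-2}{n}\,r^2\fint_{B_r(x)}|p|\le m(x,r)\le r^2\fint_{B_r(x)}|p| .
\end{equation}

The last lemma recovers a field from its vorticity and its radial component.

\begin{lemma}\label{lem:interp}
Let $1<s\le\gamma<2s$, and let $\Bu\in W^{1,s}(B_3)$ be divergence-free. Suppose that $\fint_{B_\rho(y)}|\Bu|\le\Gamma/\rho$ for all $y\in B_1$ and $0<\rho\le1$. Then
\[
\int_{B_1}|\Bu|^\gamma\le C\,\Gamma^{\gamma-s}\int_{B_3}\big(|\Bom|^s+|u^r|^s\big).
\]
\end{lemma}

\begin{proof}
Denote the last integral by $E^s$. Let $w_j=\partial_i\Delta^{-1}(\omega_{ij}1_{B_3})$, where $\Delta^{-1}$ is the Newtonian potential. Then $\dv\Bw=0$ and $\|\Bw\|_{W^{1,s}(B_3)}\le CE$. The field $\Bg=\Bu-\Bw$ is harmonic and divergence-free in $B_3$. Hence $x\cdot\Bg$ and $\partial_ig_j-\partial_jg_i$ are harmonic, with $L^s(B_3)$ norms at most $CE$. It follows that
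\[
f_j:=g_j+x\cdot\nabla g_j=\partial_j(x\cdot\Bg)+x_i(\partial_ig_j-\partial_jg_i)
\]
satisfies $\|f_j\|_{C^1(B_2)}\le CE$. Since $g_j(x)=\int_0^1f_j(tx)\,dt$, we get $\|\Bu\|_{W^{1,s}(B_2)}\le CE$.

Let $\Bu^{(j)}(y)=\fint_{B_{2^{-j}}(y)}\Bu$ for $j\ge0$, and let $\Bu^{(-1)}=0$. On $B_1$, the difference $\Bu^{(j)}-\Bu^{(j-1)}$ is bounded by $C2^{-j}E$ in $L^s$ and by $C2^j\Gamma$ in $L^\infty$. Thus
\[
\|\Bu^{(j)}-\Bu^{(j-1)}\|_{L^\gamma(B_1)}^\gamma\le C2^{-j(2s-\gamma)}\Gamma^{\gamma-s}E^s .
\]
Taking $\gamma$-th roots and summing over $j$ proves the lemma.
\end{proof}

\section{Local estimates}\label{sec:local}

\subsection{Solutions with non-positive head pressure}

\begin{proposition}\label{key}
Let $\Bu\in L^4_{\loc}(B_1)$ be a very weak solution with $p\in L^1(B_1)$ and $H\le0$. Then
\[
\|\Bu\|_{L^\infty(B_{1/2})}\le C\exp\big(C\|p\|_{L^1(B_1)}^{1/3}\big),\qquad C=C(n).
\]
\end{proposition}

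\begin{proof}
Put $D(x,r)=r^2\fint_{B_r(x)}(|H|+|u^r|^2)$. By Fubini's theorem, Lemma \ref{lem:mono} and $m\ge0$, every ball $B_R(x)\Subset B_1$ satisfies
\begin{equation}\label{dini}
\int_0^RD(x,s)\frac{ds}{s}\le C\int_{B_R(x)}\frac{|H|+|u^r|^2}{|y-x|^{n-2}}\,dy\le Cm(x,R).
\end{equation}

\emph{Step 1. A lower bound for $D$.} We claim that, for $B_{4r}(x)\Subset B_1$ and $\mu>0$,
\begin{equation}\label{claim}
m(x,4r)\le\mu\ \text{ and }\ m(x,r)\ge\frac\mu2\quad\Longrightarrow\quad D(x,4r)\ge c\min\{\mu,\mu^{2/3}\}.
\end{equation}
Translate and rescale so that $x=0$ and $r=1$, and write $D=D(0,4)$. For $\delta>D$, H\"older's inequality and \eqref{concave} with $\theta=\frac12$ give
\[
\int_{B_3}|\Bom|^{4/3}\le\Big(\int_{B_3}\frac{|\Bom|^2}{(\delta+|H|)^{1/2}}\Big)^{2/3}\Big(\int_{B_3}(\delta+|H|)\Big)^{1/3}\le C(\delta^{1/2}+\delta)^{2/3}\delta^{1/3}.
\]
Letting $\delta\downarrow D$, we obtain $\int_{B_3}(|\Bom|^{4/3}+|u^r|^{4/3})\le C(D^{2/3}+D)$. For $y\in B_1$ and $\rho\le1$, monotonicity at the center $y$ gives
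\begin{equation}\label{morrey}
\rho^2\fint_{B_\rho(y)}|\Bu|^2\le Cm(y,\rho)\le Cm(y,1)\le Cm(0,4).
\end{equation}
So Lemma \ref{lem:interp} applies with $s=\frac43$, $\gamma=2$ and $\Gamma=C\mu^{1/2}$. It yields
\[
\frac\mu2\le m(0,1)\le C\int_{B_1}|\Bu|^2+CD\le C\mu^{1/3}D^{2/3}+C\mu^{1/3}D+CD.
\]
One of the last three terms is at least $\mu/6$, and \eqref{claim} follows.

\emph{Step 2. Decay of $m$.} Suppose that $m(x,R)\le\mu$ and $m(x,e^{-\tau}R)>\mu/2$, where $\tau>\log4$. Then \eqref{claim} bounds $D(x,s)$ from below for $4e^{-\tau}R\le s\le R$. By \eqref{dini}, we get $(\tau-\log4)\min\{\mu,\mu^{2/3}\}\le C\mu$. Hence there is $C_1=C_1(n)$ such that
\begin{equation}\label{halving}
m(x,R)\le\mu\quad\Longrightarrow\quad m\big(x,e^{-C_1(1+\mu^{1/3})}R\big)\le\frac\mu2 .
\end{equation}
Let $J\ge0$ be the least integer with $m(x,\frac14)\le2^J$ for all $x\in B_{5/8}$. By \eqref{mp}, $2^J\le C(1+\|p\|_{L^1(B_1)})$. Apply \eqref{halving} with $\mu=2^J,2^{J-1},\dots,2$. Since $\sum_{j=1}^J(1+2^{j/3})\le C2^{J/3}$, we find
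\[
m(x,r_0)\le1\ \text{ for }x\in B_{5/8},\qquad r_0=\tfrac18\exp\big(-C2^{J/3}\big).
\]
Each further application of \eqref{halving} reduces the radius by a bounded factor. So there is $\alpha=\alpha(n)\in(0,1)$ with $m(x,r)\le2(r/r_0)^\alpha$ for $x\in B_{5/8}$ and $r\le r_0$.

\emph{Step 3. Boundedness.} What remains is a standard bootstrap in Morrey spaces. Fix $x_0\in B_{1/2}$ and rescale $B_{r_0}(x_0)$ to $B_1$. For the rescaled solution, $f=|\Bu|^21_{B_r}$ satisfies
\begin{equation}\label{Pbeta}
\fint_{B_\rho(y)}f\le C(n)\rho^{-2\beta}\quad\text{for all }y\in\R^n,\ \rho>0,
\end{equation}
with $r=1$ and some $\beta=\beta(n)\in(\frac12,1)$. We may take $\beta$ irrational.

Whenever \eqref{Pbeta} holds with $\frac12<\beta<1$, the integral in \eqref{potential} is at most
\[
C\inf_{\rho>0}\big(\rho\,\mcM f(x)+\rho^{1-2\beta}\big)\le C(\mcM f(x))^{\theta/2},\qquad\theta=2-\frac1\beta\in(0,1).
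\]
Also $\fint_{B_\rho(y)}(\mcM f)^\theta\le C\rho^{-2\beta\theta}$. This follows from Kolmogorov's inequality for $f1_{B_{2\rho}(y)}$, and directly from \eqref{Pbeta} for the rest of $f$. Thus \eqref{Pbeta} holds with $(r,\beta)$ replaced by $(r/2,2\beta-1)$.

Each such step doubles $1-\beta$, so we reach $\beta<\frac12$ after a number of steps depending only on $n$. Then the integral in \eqref{potential} is bounded. In the original variables, $|\Bu|\le C/r_0$ a.e. near $x_0$, which is the assertion.
\end{proof}

\subsection{Solutions bounded in $L^q$}

The following bound is a linear fact, essentially contained in \cite{AD}. We include a proof, along the lines of \cite{BS}, because we need the polynomial dependence on $K$.

\begin{lemma}\label{lem:sup}
Let $q>\frac{n-1}{2}$, let $\Bu$ be a smooth solution in $B_1$, and put $K=1+\|\Bu\|_{L^q(B_1)}$. For any choice of the additive constant in $p$,
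\[
\sup_{B_{1/2}}H\le CK^N\|H\|_{L^1(B_1)},
\]
where $C$ and $N$ depend only on $n$ and $q$.
\end{lemma}

\begin{proof}
Let $q'=\frac{q}{q-1}$ and $\chi=\frac{n-1}{(n-3)q'}$. Then $\chi>1$, and $W^{1,2}(\partial B_s)$ embeds in $L^{2\chi q'}(\partial B_s)$. Let $\frac12\le r<R\le\frac34$ and $w=H_+^\kappa$ with $\kappa\ge1$. By Chebyshev's inequality there is $G\subset(r,R)$ with $|G|\ge(R-r)/2$ such that, for $s\in G$,
\[
\|w\|_{W^{1,2}(\partial B_s)}^2\le\frac{C\|w\|_{W^{1,2}(B_R)}^2}{R-r},\qquad\int_{\partial B_s}(1+|\Bu|)^q\le\frac{CK^q}{R-r}.
\]
Apply \eqref{cacc} to $w^\chi$, and use the H\"older and Sobolev inequalities on these spheres. This gives
\[
\|w^\chi\|_{W^{1,2}(B_r)}^2\le CK(R-r)^{-2-\chi}\|w\|_{W^{1,2}(B_R)}^{2\chi}.
\]
Iterate with $\kappa=\chi^j$ and the radii $r+2^{-j-1}(R-r)$, $j\geq0$, and then use \eqref{cacc} with $k=2$. We obtain
\[
\sup_{B_r}H_+\le C\Big(\frac K{R-r}\Big)^N\|H_+\|_{W^{1,2}(B_{(r+R)/2})}\le C\Big(\frac K{R-r}\Big)^{N+1}\|H_+\|_{L^{2q'}(B_R)}.
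\]
By interpolation and Young's inequality, the right-hand side is at most $\frac12\sup_{B_R}H_++C(K/(R-r))^N\|H\|_{L^1(B_1)}$, with a larger $N$. The iteration lemma completes the proof.
\end{proof}

\begin{proposition}\label{apriori}
Let $q>\frac{n-1}{2}$. If $\Bu$ is a smooth solution in $B_1$ with $\|\Bu\|_{L^q(B_1)}\le A$, then $\|\Bu\|_{L^\infty(B_{1/2})}\le C(n,q,A)$.
\end{proposition}

\begin{proof}
\emph{Case 1. $q>2$.} Let $p$ have mean zero on $B_{1/2}$. By \eqref{stokes} and Lemma \ref{lem:sup}, $\|p\|_{L^1(B_{1/2})}\le C$ and $H\le C$ in $B_{1/4}$. After subtracting this upper bound from $p$, Proposition \ref{key} gives $|\Bu|\le C$ in $B_{1/8}$. A covering argument gives the bound in $B_{1/2}$.

\emph{Case 2. $n=4$ and $\frac32<q\le2$.} First consider a solution that is smooth near $\overline{B_{16}}$. Put
\[
K=1+\|\Bu\|_{L^q(B_{16})},\qquad\Lambda=K^N\big(1+\|\Bu\|_{L^{9/4}(B_{16})}\big)^2 .
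\]
By \eqref{stokes} with exponent $\frac94$ and Lemma \ref{lem:sup}, we can normalize $p$ so that $H\le0$ in $B_4$ and $\int_{B_4}|p|\le C\Lambda$. For $\theta=\frac13$ and $\delta=\Lambda$, the right-hand side of \eqref{concave} is at most $CK\Lambda^{1/3}$. By H\"older's inequality,
\[
\int_{B_3}|\Bom|^{6/5}\le C(K\Lambda^{1/3})^{3/5}\Lambda^{2/5}=C(K\Lambda)^{3/5}.
\]
In view of \eqref{morrey}, Lemma \ref{lem:interp} applies with $s=\frac65$, $\gamma=\frac73$ and $\Gamma=C\Lambda^{1/2}$. It gives $\|\Bu\|_{L^{7/3}(B_1)}\le C(K\Lambda)^{1/2}$.

Now return to the given solution. For $\frac34\le r<R\le\frac78$, cover $B_r$ by balls of radius $(R-r)/16$ and apply the rescaled estimate to each of them. With $C=C(q,A)$, we get
\[
\|\Bu\|_{L^{7/3}(B_r)}\le \frac{C\big(1+\|\Bu\|_{L^{9/4}(B_R)}\big)}{(R-r)^{N}}\le\frac12\|\Bu\|_{L^{7/3}(B_R)}+\frac{C}{(R-r)^{N'}},
\]
where we interpolated between $L^q$ and $L^{7/3}$. The iteration lemma bounds $\|\Bu\|_{L^{7/3}(B_{3/4})}$, and we are reduced to Case 1.
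\end{proof}

\section{Rigidity of steady solutions}\label{sec:rigid}

We first remove the singularity at the origin and then treat entire solutions.

\subsection{Removal of the singularity}

We use \cite[Theorem 1.2]{BGLWX}: for $n\ge4$, a smooth solution in a punctured ball that satisfies \eqref{pointwise} is regular at the origin.

\begin{proof}[Proof of Theorem \ref{removable}]
Throughout, $R\to0$ along a sequence realizing the lower limit in \eqref{origin} or \eqref{origin2}. Let $A_R'=\{\frac54R<|x|<\frac74R\}$. Under \eqref{origin}, Proposition \ref{apriori} shows that $\Bu_R$ and each of its derivatives are bounded near $\overline{A_1'}$, uniformly in $R$. So $\int_{A_R'}|\Bu|^3\le CR$ under either hypothesis, and
\begin{equation}\label{small}
\frac1R\int_{A_R'}|\Bu|+\int_{A_R'}|\Bu|^2\to0.
\end{equation}
In particular the flux $\int_{\partial B_r}u^r$, which does not depend on $r$, is zero. Let $\eta_R(x)=\eta(|x|/R)$, where $\eta$ is smooth and increases from $0$ to $1$ within $(\frac54,\frac74)$. Then $\int(\Delta\eta_R+\Bu\cdot\nabla\eta_R)=0$. Thus, whenever $|T'|\le1$,
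\begin{equation}\label{flux}
\Big|\int T(H)(\Delta\eta_R+\Bu\cdot\nabla\eta_R)\Big|\le CI(R),\qquad
I(R)=R^{n-4}\int_{A_1'}\Big|H_R-\fint_{A_1'}H_R\Big|(1+|\Bu_R|),
\end{equation}
where $H_R(x)=R^2H(Rx)$. Fix $0\le\zeta\in C_c^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$.

\emph{Step 1. $I(R)\to0$.} By \eqref{stokes}, $I(R)\le CR^{n-4}(N_3(R)+N_3(R)^3)$. This tends to zero under \eqref{origin2}, which says that $R^{n-4}N_3(R)^3\to0$.

Under \eqref{origin} we have $I(R)\le CR^{n-4}$, which suffices for $n\ge5$. If $n=4$, use \eqref{renorm} with $T(s)=s$ and $\varphi=\zeta\eta_R$. Together with \eqref{flux}, it shows that $\Bom\in L^2(B_{1/4})$. Hence the vorticity of $\Bu_R$ tends to zero in $L^2(A_1)$, and by interpolation in $C^1(A_1')$. The first identity in \eqref{Heq} gives $\nabla H_R\to0$ uniformly on $A_1'$, so again $I(R)\to0$.

\emph{Step 2. $H$ is bounded above.} Normalize $p$ so that $H\le0$ on $\{\frac14\le|x|\le\frac12\}$. Choose $T\in C^2$ with $T=0$ on $(-\infty,0]$, $T''>0$ on $(0,\infty)$, and $T'\le1$. By \eqref{renorm} and \eqref{flux},
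\[
\int T''(H)|\nabla H|^2\zeta\eta_R\le CI(R)\to0 .
\]
So $T(H)$ is constant in $B_{1/4}\setminus\{0\}$. It vanishes on $\partial B_{1/4}$, and therefore $H\le0$ in $B_{1/2}\setminus\{0\}$.

\emph{Step 3. The pointwise bound.} Let $F$ be as in Lemma \ref{lem:mono}, with center $0$. As $H\le0$, both $r^nF$ and $r^2F$ are non-decreasing, and
\begin{equation}\label{Fn}
(r^nF)'\ge(n-2)r^{n-1}\fint_{\partial B_r}|p|,\qquad r^nF(r)\ge-Cr\int_{\partial B_r}|\Bu|^2 .
\end{equation}
By \eqref{small}, the last expression tends to zero along some sequence $r\to0$. Hence $F\ge0$, and so $0\le r^2F(r)\le C$ for $r\le\frac12$. Integrating the first inequality in \eqref{Fn} gives $\int_{B_r}|p|\le Cr^{n-2}$. Proposition \ref{key}, rescaled to $B_{|x|/2}(x)$, now yields $|\Bu(x)|\le C/|x|$ for $0<|x|<\frac14$. The result quoted above completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

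By Theorem \ref{removable}, $\Bu$ is a smooth solution in $\R^n$.

\emph{Case} (i). Let $R\to\infty$ along a sequence on which $N_q(R)$ is bounded. By Proposition \ref{apriori} and interior estimates, $|\Bu_R|+|\nabla p_R|\le C$ on $\partial B_{3/2}$. Normalize $p_R$ so that $\max_{\partial B_{3/2}}H_R=0$. Then $|p_R|\le C$ on this sphere, and $H_R\le0$ in $B_{3/2}$ by \eqref{Heq} and the maximum principle. The identity $m=r^2F$ at $r=\frac32$, together with \eqref{mp}, gives $\|p_R\|_{L^1(B_1)}\le C$. By Proposition \ref{key}, $|\Bu|\le C/R$ in $B_{R/2}$. Hence $\Bu\equiv0$.

\emph{Case} (ii). By \eqref{stokes}, the mean oscillation of $p$ on $B_{4R}\setminus B_R$ is $o(R^{-2}\log^3R)$. The means of $p$ over $A_{2^j}$ therefore converge as $j\to\infty$. After subtracting their limit from $p$, we have
\begin{equation}\label{logp}
\fint_{A_R}\big(|p|+|\Bu|^2\big)=o(R^{-2}\log^3R).
\end{equation}
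Apply Lemma \ref{lem:sup} to $\Bu_R$ on balls of radius $\frac12$ centered on $\partial B_{3/2}$. It gives $H\le CR^{-2}(\log R)^N$ on $\partial B_{3R/2}$ for large $R$. By the maximum principle, $H\le0$ in $\R^n$. Summing \eqref{logp} over dyadic annuli gives $\|p_R\|_{L^1(B_1)}=o(\log^3R)$. Proposition \ref{key} then yields
\[
R\sup_{B_{R/2}}|\Bu|\le C\exp\big(o(\log R)\big)=R^{o(1)} .
\]
Letting $R\to\infty$, we conclude that $\Bu\equiv0$. \qed

\section{Optimality of the exponent}\label{sec:ex}

This section proves Theorem \ref{examples}. Write $a=n-1$ and $r=|x'|$. As in the classical Burgers and Sullivan vortices, we look for a flow whose axial component is linear in $x_n$:
\begin{equation}\label{ansatz}
\Bu=(\Bu',u_n)=\Big(v(r)\frac{x'}{r},\,-x_ng(r)\Big),\qquad p=g-\frac{v^2}{2}.
\end{equation}
The divergence condition and the last component of the momentum equation read
\begin{equation}\label{ode}
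v'+\frac{a-1}{r}v=g,\qquad g''+\Big(\frac{a-1}{r}-v\Big)g'+g^2=0.
\end{equation}
The other components then hold automatically. Indeed, $\Bu'$ is a gradient field in $\R^a$ with divergence $g$, so $-\Delta\Bu'+\Bu'\cdot\nabla\Bu'=\nabla(-g+v^2/2)$.

\subsection{The entire solution}
Let $n\ge9$, and take $(v,g)$ from Lemma \ref{lem:ode}. Then \eqref{ansatz} is a nonzero smooth solution in $\R^n$ with $|\Bu|\le C|x|/(1+r^2)$. Consequently
\[
N_q(R)^q\le CR^{2q-a}\int_0^{2R}\frac{r^{a-1}}{(1+r^2)^q}\,dr .
\]
The right-hand side is bounded if $2q<a$, and is at most $C\log(2+R)$ if $2q=a$. So case (i) of Theorem \ref{main} fails for $q<\frac{n-1}{2}$, and case (ii) fails for $q=\frac{n-1}{2}$.

\subsection{The singular solution}
The pair $v=b/r$, $g=(a-2)b/r^2$ satisfies the first equation in \eqref{ode}. It satisfies the second if $6-2(a-1-b)+(a-2)b=0$, that is, if $b=2(a-4)/a$. This gives \eqref{singular}. On bounded sets,
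\[
|\Bu'|\le Cr^{-1},\qquad|\Bu|+|p|\le Cr^{-2},\qquad|\nabla\Bu|\le Cr^{-3},\qquad|H|\le Cr^{-4}.
\]
Hence $\Bu\in L^q_{\loc}$ for $q<a/2$.

To pass across the axis, multiply a test function by $\eta(r/\eps)$, with $\eta$ as in Section \ref{sec:rigid}. Derivatives of this factor contribute only on a set of measure $O(\eps^a)$. There $|\Bu\cdot\nabla(\eta(r/\eps))|\le C\eps^{-2}$, since only $\Bu'$ enters. The errors in the distributional form of \eqref{NS} are thus $O(\eps^{a-4})$, and they vanish in the limit if $n\ge6$.

If $n\ge8$, then $r^{-6}$ is locally integrable, and the same cut-off shows that $\Bu\in W^{1,2}_{\loc}\cap L^3_{\loc}$. Clearly $p\in L^{3/2}_{\loc}$. The errors in the local energy identity are $O(\eps^{a-6})$, so \eqref{LEI} holds with equality. \qed

\section{Application to the regularity of very weak solutions}\label{sec:reg}

We need the Fefferman--Phong inequality \cite{Fefferman,CF} in the following form. If $n\ge4$, $V\ge0$, and $\rho^4\fint_{B_\rho(y)}V^2\le L^2$ for every ball in $\R^n$, then
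\begin{equation}\label{FP}
\int Vf^2\le C(n)L\int|\nabla f|^2\quad\text{for all }f\in W^{1,2}(\R^n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{regularity}]
After translation and scaling, $B_2\Subset\Omega$. By Proposition \ref{key}, it is enough to bound $H$ from above in $B_{1/2}$. We use a De Giorgi iteration in which Lemma \ref{lem:mono} controls the drift by $H_+$.

Put $k=\frac{q-1}{2}$, so that $k\ge\frac32$ and $k\ge\frac{n-3}{4}$. Since $H\in L^{q/2}_{\loc}$, we have $(1+|\Bu|)H_+^k\in L^1_{\loc}$. For $t\ge1$ and $j\ge0$, define
\[
r_j=\tfrac12+2^{-j-1},\quad t_j=(2-2^{-j})t,\quad w_j=(H-t_j)_+^{k/2},\quad Y_j=\|w_j\|_{W^{1,2}(B_{r_j})}^2,\quad\eps_j=Y_j^{\frac1{4k}}.
\]
We claim that there is $M\ge2$, depending on $(\Bu,p)$ but not on $t$ or $j$, such that
\begin{equation}\label{DG}
M^{j+1}\eps_j\le1\quad\Longrightarrow\quad Y_{j+1}\le M^{j+1}\eps_jY_j .
\end{equation}
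By \eqref{cacc} with $G=(1,2)$, we have $Y_0\to0$ as $t\to\infty$. Fix $t$ with $M\eps_0\le M^{-4k}$. Then \eqref{DG} gives $\eps_j\le M^{-j}\eps_0$ by induction, and so $H\le2t$ in $B_{1/2}$.

It remains to prove \eqref{DG}. We may assume $0<\eps:=\eps_j\le1$. Put $d=2^{-j-3}$, so that $r_j-r_{j+1}=2d$ and $t_{j+1}-t_j=4dt$. Below, $C_j$ denotes any quantity bounded by $C^{j+1}$, with $C$ independent of $t$ and $j$.

\emph{Step 1. Choice of radii.} Let $y(r)=\|w_j\|^2_{W^{1,2}(\partial B_r)}$ for $\frac14<r<r_j$, and let $y=0$ elsewhere. Then $\int y\le Y_j$. With $\sigma=k\frac{n-1}{n-3}$, the Sobolev inequality on spheres gives $\|(H-t_j)_+\|_{L^\sigma(\partial B_r)}\le Cy(r)^{1/k}$ for these $r$. Note that $(n-1)/\sigma\le4$. For $r_{j+1}<|x|<r_{j+1}+d$ and $s\le d$, H\"older's inequality on each $\partial B_r\cap B_s(x)$ yields
\[
\fint_{B_s(x)}(H-t_j)_+\le Cs^{-\frac{n-1}{\sigma}}\fint_{|x|-s}^{|x|+s}y^{1/k}\,dr\le Cs^{-4}\big(\mcM y(|x|)\big)^{1/k}.
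\]
The same argument applies to $H_+$, because $H_+^{k/2}\in W^{1,2}(B_1)$. By the weak $(1,1)$ inequality for $\mcM$, there is $G\subset(r_{j+1},r_{j+1}+d)$ with $|G|\ge d/2$ such that
\begin{equation}\label{good}
\fint_{B_s(x)}(H-t_j)_+\le\frac{C_*\eps^4}{d\,s^4},\qquad\fint_{B_s(x)}H_+\le\frac{C_*}{d\,s^4}
\end{equation}
for all $x\in E:=\{|x|\in G\}$ and $s\le d$. Here $C_*$ is independent of $t$ and $j$.

\emph{Step 2. Estimate of the drift.} Let $x\in E$ and $\rho\le d/2$. By Lemma \ref{lem:mono},
\begin{align*}
\frac{n-2}{2n}\rho^2\fint_{B_\rho(x)}|\Bu|^2
&\le m(x,d/2)+2\int_\rho^{d/2}s\fint_{\partial B_s(x)}H_+\,ds+\rho^2\fint_{B_\rho(x)}H_+\\
&\le C_j+C\int_\rho^ds\fint_{B_s(x)}H_+\,ds .
\end{align*}
Since $H_+\le(H-t_j)_++\min\{H_+,2t\}$, \eqref{good} gives $\fint_{B_s(x)}H_+\le C_j(\eps^4s^{-4}+\min\{s^{-4},t\})$. As $\int_0^\infty s\min\{s^{-4},t\}\,ds=t^{1/2}$, we conclude that
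\begin{equation}\label{drift}
\rho^4\fint_{B_\rho(x)}(1+|\Bu|)^2\le C_j\big(\eps^4+\rho^2t^{1/2}\big).
\end{equation}

\emph{Step 3. Proof of \eqref{DG}.} Define $\ell$ by $C_*\eps^4/(d\ell^4)=dt$. Then $\ell\le C_j\eps t^{-1/4}$. If $M$ is large, the hypothesis of \eqref{DG} ensures that $\ell\le d/4$.

Let $B=B_\ell(x_0)$ with $x_0\in E$, and let $V=(1+|\Bu|)1_{E\cap B}$. Then $\rho^4\fint_{B_\rho(z)}V^2\le C_j\eps^2$ for every ball in $\R^n$. For $\rho\le\ell$ this follows from \eqref{drift}, because a ball that meets $E$ lies in a ball of twice the radius centered on $E$. For $\rho>\ell$ it follows from \eqref{drift} on $B$, because $n\ge4$.

Put $\tilde w=(w_j-(2dt)^{k/2})_+$. Where $w_{j+1}>0$ we have $w_j\ge(4dt)^{k/2}$, so $w_{j+1}\le C\tilde w$. By \eqref{good} and the choice of $\ell$, the function $\tilde w$ vanishes on at least half of $B$. By the Poincar\'e inequality, $\tilde w|_B$ therefore has an extension $f\in W^{1,2}(\R^n)$ with $\int|\nabla f|^2\le C\int_B|\nabla w_j|^2$. Now \eqref{FP} gives
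\[
\int_{E\cap B}(1+|\Bu|)w_{j+1}^2\le C_j\eps\int_B|\nabla w_j|^2 .
\]
Cover $E$ by such balls with bounded overlap. They all lie in $B_{r_j}$. Summing and using \eqref{cacc}, we obtain $Y_{j+1}\le C_j\eps Y_j$, which is \eqref{DG}.
\end{proof}

\appendix
\section{An elementary lemma}\label{app}

\begin{lemma}\label{lem:ode}
Let $a\ge8$ be an integer. The regular solution of \eqref{ode} with $g(0)=1$ and $g'(0)=v(0)=0$ exists for all $r>0$, and
\[
0<g(r)\le\min\Big\{1,\frac{2a-8}{r^2}\Big\},\qquad0<v(r)\le\min\Big\{\frac ra,\frac2r\Big\}.
\]
\end{lemma}

\begin{proof}
Near $r=0$ the solution is obtained by the contraction principle from
\[
v=r^{1-a}\int_0^rs^{a-1}g\,ds,\qquad g'=r^{1-a}\int_0^rs^{a-1}(vg'-g^2)\,ds .
\]
By elliptic regularity, $g(|x'|)$ and $v(|x'|)x'/|x'|$ are smooth at $x'=0$. On the maximal interval where the solution exists and $g>0$, put $X=r^2g$, $Y=rv$ and $S=-rg'/g$. With a dot denoting $r\frac{d}{dr}$,
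\[
\dot X=(2-S)X,\qquad\dot Y=X-(a-2)Y,\qquad\dot S=S^2-(a-2-Y)S+X .
\]
All three functions tend to $0$ as $r\to0$. We have $S>0$ for small $r$, and $\dot S>0$ wherever $S=0$. So $S>0$ throughout. Hence $g$ decreases, and the formula for $v$ gives $v\le r/a$ and $Y\ge X/a$.

\emph{Step 1. $X\le2a-8$.} Let $\phi(S)=aS-2S^2$, which increases on $[0,2]$, and let $P=X-\phi(\min\{S,2\})$. Almost everywhere on $\{S\ge2\}$ we have $\dot P=\dot X\le0$. Where $S<2$, we use $a-4S\ge0$, $Y\ge X/a$ and $X=P+\phi(S)$ to get
\[
\dot P\le\Big[2-S-(a-4S)\Big(1+\frac Sa\Big)\Big]P+S^2\Big(4-a+4S-\frac{8S^2}{a}\Big).
\]
The last factor in parentheses increases on $[0,2]$, and at $S=2$ it equals $-(a-4)(a-8)/a\le0$. Thus $\dot P\le\lambda P$ a.e., where $\lambda$ is locally bounded and tends to $2-a<0$ as $r\to0$. Since $P\to0$ as $r\to0$, Gronwall's inequality gives $P\le0$. Therefore $X\le\phi(2)=2a-8$, and then $Y\le\frac{2a-8}{a-2}<2$.

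\emph{Step 2. $S$ is bounded.} Let $h=a-4+\frac4{a-2}>4$. By Step 1, $\dot S\le X-S(h-S)$. Also
\[
\frac{h^2}{a-4}>a-4+\frac{8}{a-2}\ge\frac{16}{3},\qquad\text{so}\qquad X\le 2a-8<\frac38h^2 .
\]
We claim that $Q:=X-\frac32S(h-S)$ is negative whenever $S\ge h/2$. The last inequality shows this when $S=h/2$. At a first point of failure we would thus have $S>h/2$, $Q=0$ and $\dot Q\ge0$. But at such a point $\dot S\le X/3$, and so
\[
\dot Q=(2-S)X+\tfrac32(2S-h)\dot S\le\Big(2-\frac h2\Big)X<0 .
\]
This contradiction proves the claim. Since $X>0$, it follows that $S<h$.

Thus $X$, $Y$ and $S$ stay bounded. In particular $g$ cannot vanish at a finite radius, and the solution is global. The stated bounds follow from $g\le1$, $v\le r/a$ and Step 1.
\end{proof}

\end{document}
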